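\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\RN}{\mathbf{R}^N}
\newcommand{\e}{\varepsilon}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ff}{\mathsf{f}}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Scalar field equations in recurrent media]{Nonexistence of positive solutions of scalar field equations in recurrent media}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35J61, 35B53, 35B15, 35R11}
\keywords{scalar field equation, recurrent coefficient, stationary ergodic medium, Liouville theorem, moving planes}

\begin{document}

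\begin{abstract}
Superlinear subcritical scalar field equations have solutions in periodic media and, on the line, in all recurrent media. It is shown that recurrence is not sufficient in any dimension $N\ge2$. For every $0<\alpha\le1$, an almost automorphic nonlinearity of Ambrosetti--Rabinowitz type is constructed for which $(1-\Delta)^\alpha u=f(x,u)$ has no positive solution in $\RN$, whatever its energy or its behavior at infinity. For every subcritical $p$, the same is shown to hold almost surely for $(1-\Delta)^\alpha u=a(x)u^p$ with a suitable stationary ergodic coefficient lying between two positive constants. The proofs rest on a local version of the moving plane method, and they also cover $1+(-\Delta)^\alpha$.
\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the equation
\begin{equation}\label{eq:main}
\cL u=f(x,u)\quad\text{in }\RN,
\end{equation}
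where $N\ge2$, $0<\alpha\le1$, and $\cL$ is either $(1-\Delta)^\alpha$ or $1+(-\Delta)^\alpha$. For $\alpha=1$ this is the classical equation $-\Delta u+u=f(x,u)$. We fix an exponent
\[
1<p<\frac{N+2\alpha}{N-2\alpha}\qquad(1<p<\infty\ \text{ if }N=2\alpha)
\]
and denote by $G$ the fundamental solution of $\cL$. By a \emph{positive solution} of \eqref{eq:main} we mean a continuous function $u>0$ with
\begin{equation}\label{eq:int}
u(x)=\int_{\RN}G(x-y)f(y,u(y))\,\rd y\quad\text{for all }x\in\RN .
\end{equation}
Neither decay nor boundedness is required. For the nonlinearities below, nontrivial nonnegative weak solutions in $H^\alpha(\RN)$ are positive solutions in this sense, by the usual bootstrap (see \cite[Propositions 3.5 and 3.6]{I} and \cite{FQT}).

Our starting point is a theorem of Ikoma \cite[Theorem 1.3]{I}, which extends a result of Felmer and Vergara \cite{FV}. It gives a positive solution for $\cL=(1-\Delta)^\alpha$ under hypotheses of two kinds. Those of the first kind concern the dependence on $s$, and they are all satisfied if
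\begin{enumerate}
\item[(f)] $f$ is continuous and odd in $s$, and for $s>0$ the quotient $f(x,s)/s^p$ is nondecreasing in $s$ and lies between two positive constants.
\end{enumerate}
Condition (f) yields the mountain pass geometry and the Ambrosetti--Rabinowitz inequality. The remaining hypothesis, (F4) in \cite{I}, asks that $f(x,s)$ have a limit as $|x|\to\infty$ and that its primitive lie above that of the limit.

Some hypothesis on the dependence on $x$ is necessary. If $f$ is strictly increasing in $x_1$, then a bump can always lower its energy by moving to the right, and there is no solution of finite energy (cf.\ Esteban and Lions \cite{EL}). Such a drift is usually ruled out in one of two ways. One may prescribe how the medium converges at infinity, as in \cite{BL,FV,I}, or one may ask that the medium repeat itself.

For $\alpha=1$, the following is known about the second way. Periodicity in $x$ is sufficient in every dimension (Coti Zelati and Rabinowitz \cite{CR}). On the line much less is needed. Serra, Tarallo and Terracini \cite{STT} obtained a homoclinic solution for almost periodic $f$. Montecchiari, Nolasco and Terracini \cite{MNT} obtained infinitely many as soon as $f$ is \emph{recurrent}, that is, $f(\cdot+t_k,s)\to f(\cdot,s)$ along a sequence with $t_k\to\pm\infty$ as $k\to\pm\infty$; see also \cite{Sp2}. This includes almost every sample of a stationary random medium. For $N\ge2$, Alessio, Caldiroli and Montecchiari \cite{ACM} proved existence for generic coefficients. To our knowledge, it has remained open whether recurrence alone is sufficient when $N\geq 2$.

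We show that it is not, even in a very strong form.

\begin{theorem}\label{thm:1}
There are $\delta,\tau>0$, a smooth function $a:\RN\to[\delta,1]$, and a smooth nondecreasing function $\chi$ with $\chi=0$ on $[0,\tau]$ and $\chi=1$ on $[2\tau,\infty)$, with the following properties.

\emph{(i)} For each $n$, the function $a$ agrees with a smooth $S_n\Z^N$-periodic function on an $S_n\Z^N$-periodic set $U_n$, where $S_n=2^nS_0$. The density of $U_n$ tends to $1$, and every ball is contained in $U_n$ for all large $n$.

\emph{(ii)} Equation \eqref{eq:main} with
\begin{equation}\label{eq:f}
f(x,s)=\bigl\{\delta+(a(x)-\delta)\chi(s)\bigr\}s^p\qquad(s\ge0)
\end{equation}
has no positive solution.
\end{theorem}

The odd extension of \eqref{eq:f} satisfies (f). By (i), every bounded piece of the medium is repeated exactly along a lattice. In particular, $a$ is uniformly recurrent, almost automorphic, and almost periodic in the sense of Weyl.

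Our second result concerns the pure power.

\begin{theorem}\label{thm:2}
There are $\delta>0$ and a stationary ergodic random field $a(x,\omega)$ on $\RN$, smooth in $x$ and with values in $[\delta,1]$, such that almost surely
\begin{equation}\label{eq:pure}
\cL u=a(x,\omega)u^p\quad\text{in }\RN
\end{equation}
has no positive solution. Almost every sample is recurrent in each coordinate direction and almost periodic in the sense of Besicovitch.
\end{theorem}

\begin{remark}
(i) Extend $f$ by zero to $s<0$, as in \cite{FV}. Then every solution in $H^\alpha(\RN)$ is nonnegative. So in both theorems the energy functional has the mountain pass geometry and bounded Palais--Smale sequences, but its only critical point is $0$.

(ii) The theorems say nothing about sign-changing solutions for the odd extension. The ratio $\sup a/\inf a$ is large in both examples, and neither coefficient is almost periodic in the uniform sense of Bohr. We do not settle the Bohr case, nor the case of a pure power with a uniformly recurrent coefficient.
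\end{remark}

Let us compare these statements with earlier negative results. Spradlin \cite{Sp1} found an almost periodic function of several variables without local minima, so the one-dimensional picture of a bump trapped in a local well does not carry over. Theorems \ref{thm:1} and \ref{thm:2} exclude every positive solution: those of any Morse index, those with any number of bumps, and those of infinite energy. The obstruction in \cite{EL} is not available, since a recurrent coefficient cannot be strictly monotone in a direction of recurrence. As far as we know, both theorems are new already for $\alpha=1$.

We now describe the proofs. The coefficient is of order one in a tree of channels and decays quickly away from it. Each channel empties into a longer one, and $a$ increases slowly downstream. A universal bound shows that the set $A=\{u\ge\tau\}$ lies in the channels. The main tool, Proposition \ref{prop:key}, says that $A$ cannot be supported by a hyperplane inside a ball of radius $r$ in which $\log a$ increases in the inner normal direction at the rate $Cr^{-1-\alpha}$. Nothing is assumed about $A$ outside the ball. Since this rate is integrable at infinity, it is compatible with a bounded coefficient. It follows that $A$ has no point furthest upstream, and so it is empty.

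Proposition \ref{prop:key} builds on the moving plane method \cite{GNN} in the integral form of Chen, Li and Ou \cite{CLO2}. Curved reflections and local versions of the method appear in \cite{CL,FLN,Li}. The universal bound follows the scheme of Pol\'a\v cik, Quittner and Souplet \cite{PQS}. Stationary media with long corridors on all scales were used by Ziliotto \cite{Z} for a counterexample in homogenization.

Section \ref{sec:2} contains the setting and the a priori estimates, and Section \ref{sec:3} the moving plane argument. The two media are built in Sections \ref{sec:4} and \ref{sec:5}. Two technical lemmas are left to the Appendix.

\section{Setting and a priori estimates}\label{sec:2}

We use the following standard properties of $G$.
\begin{enumerate}
\item[(K1)] $G(x)=\mathsf G(|x|^2)$ with $\mathsf G>0$, $\mathsf G'<0$ and $\mathsf G''>0$. Moreover, $\int G=1$ and $\int|x|^\alpha G<\infty$.
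\item[(K2)] $|\nabla G(x)|\le C_0(1+|x|^{-1})G(x)$ for some $C_0\ge1$.
\item[(K3)] If $\alpha<1$, then $|x|^{N-2\alpha}G(x)$ is bounded and has a positive limit as $x\to0$.
\end{enumerate}
Indeed, $G$ is a mixture of Gaussians in both cases. For $(1-\Delta)^\alpha$ it is a multiple of $|x|^{\alpha-N/2}K_{N/2-\alpha}(|x|)$, where $K_\nu$ is the modified Bessel function (cf.\ \cite[Chapter V]{St}). For $1+(-\Delta)^\alpha$ with $\alpha<1$ it equals $\int_0^\infty e^{-t}p^{(N)}_t\,\rd t$, where the stable density satisfies $p_t^{(N)}(x)\asymp t(t^{1/2\alpha}+|x|)^{-N-2\alpha}$ by \cite{BG}, and $\nabla p_t^{(N)}=-2\pi x\,p_t^{(N+2)}$.

For an open half-space $H$, let $y^*$ be the mirror image of $y$ in $\partial H$, and put
\[
d(y):=\dist(y,\partial H),\qquad K(y,z):=G(y-z)-G(y^*-z)\qquad(y,z\in H).
\]
The kernel $K$ is symmetric. Since $|y^*-z|^2=|y-z|^2+4d(y)d(z)$, (K1) gives
\begin{equation}\label{eq:Klow}
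K(y,z)\ge4\,|\mathsf G'(|y^*-z|^2)|\,d(y)d(z)>0 .
\end{equation}
By Lemma \ref{lem:A1} there is a $C_1$, depending only on $G$, such that for all $\bar x\in\partial H$ and $y\in H$,
\begin{equation}\label{eq:Kup}
\int_HK(y,z)m(z)\,\rd z\le C_1m(y),\quad\text{where }m(y):=|y-\bar x|+|y-\bar x|^{1+\alpha}.
\end{equation}

We now fix $\gamma\in(0,1)$, $\tau\in(0,1/8]$ and $\Lambda$ with
\begin{equation}\label{eq:const}
(1-\gamma)^2>\frac2{p+1},\qquad\tau^{p-1}\le\min\Bigl\{\frac\gamma2,\frac1{2pC_1}\Bigr\},\qquad\Lambda:=4pC_0 .
\end{equation}
We treat the two theorems together. Let $f$ be given by \eqref{eq:f}, with $0<\delta\le\inf a$, in one of two cases:
\begin{enumerate}
\item[(P)] $\chi\equiv1$, so that $f(x,s)=a(x)s^p$;
\item[(C)] $\chi$ is a fixed cut-off function as in Theorem \ref{thm:1}.
\end{enumerate}
In both cases $f(x,s)\le a(x)s^p$, with equality for $s\ge2\tau$.

A bounded function $\phi:\R^2\to(-\infty,0]$ is called \emph{admissible} if it is $4\Lambda$-Lipschitz and for each $x\in\R^2$ there is a $y\in\R^2$ with
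\begin{equation}\label{eq:adm}
\phi(y)\ge-1,\qquad\phi(x)\le-\tfrac12\Lambda|x-y|.
\end{equation}
Functions on $\R^2$ are regarded as functions on $\RN$ which depend only on $(x_1,x_2)$. We fix a nonnegative mollifier $\varrho$ on $\R^2$ supported in $B_{1/4}(0)$. All our coefficients have the form
\[
a=\exp(\varrho*\phi),\qquad\phi\text{ admissible}.
\]
Thus $a$ is smooth, $0<\inf a\le a\le1$, $|\nabla\log a|\le4\Lambda$ and $|\log a-\phi|\le\Lambda$.

A constant is \emph{universal} if it depends only on $N,\cL,p$ and the choices just made, and not on $\phi$, $\delta$ or the solution. The letters $c$ and $C$ denote positive universal constants. For a positive solution $u$ we write
\[
\ff(x):=f(x,u(x)),\qquad A:=\{x\in\RN\mid u(x)\ge\tau\},
\]
and we let $Z\subset\R^2$ be the closure of the projection of $A$ to the first two coordinates.

\begin{proposition}\label{prop:bound}
There are universal $M,b\ge1$ such that every positive solution $u$ satisfies the following.

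\emph{(i)} $u\in C^1(\RN)$, and $u$, $|\nabla u|$ and $\ff$ are bounded by $M$.

\emph{(ii)} $A\ne\emptyset$, and within distance $M$ of each point of $A$ there is a point at which $u\ge1/2$.

\emph{(iii)} $\phi>-\Lambda b$ within distance $1$ of $Z$.
\end{proposition}

\begin{proof}
(i) By Lemma \ref{lem:A2}, $au^{p-1}\le M_1$ with $M_1$ universal. Hence $\ff\le M_1u$, and $u$ is bounded. Choose $\e\in(0,1)$ with $M_1e^{2C_0}\int_{B_\e(0)}G\le1/2$. By (K1) and (K2), $G(x-z)\le Ce^{2C_0|x-y|}G(y-z)$ whenever $|x-z|\ge\e$. Therefore
\[
u(x)\le M_1\int_{B_\e(0)}G(z)u(x-z)\,\rd z+Ce^{2C_0|x-y|}u(y).
\]
Multiplying by $e^{-2C_0|x-y|}$ and taking the supremum in $x$, we get $u(x)\le2Ce^{2C_0|x-y|}u(y)$ for all $x,y$. Given $x$, take $y$ as in \eqref{eq:adm}, with the same last $N-2$ coordinates as $x$. Then $a(y)\ge c$, so $u(y)\le C$, and
\[
\ff(x)\le a(x)u(x)^p\le Ce^{(2pC_0-\Lambda/2)|x-y|}=C .
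\]
Thus $u=G*\ff\le C$.

Next, $\|G(\cdot+h)-G\|_{L^1}\le C|h|^\alpha$, by (K2) and (K3) if $\alpha<1$, and because $\nabla G\in L^1$ if $\alpha=1$. So convolution with $G$ raises the H\"older--Zygmund exponent by $\alpha$. Since $f$ has a universal Lipschitz constant on $\RN\times[0,C]$, finitely many iterations give a universal bound in $C^{1,\beta}$ for some $\beta>0$.

(ii) From $u\le G*u^p$ we get $\sup u\ge1$, so $A\neq\emptyset$. If the second assertion failed for every $M$, a sequence of translated solutions would converge locally uniformly to a function $v$ with $0\le v\le1/2$, $v(0)\ge\tau$ and $v\le G*v^p$. This gives $\sup v\le2^{1-p}\sup v$, which is impossible.

(iii) If $\phi\le-\Lambda b$ somewhere within distance $2$ of $x$, then $\ff\le Ce^{-\Lambda b/2}$ in $B_{b/8}(x)$. Hence, for a large universal $b$,
\[
u(x)\le Ce^{-\Lambda b/2}+M\int_{|z|\ge b/8}G<\tau . \qedhere
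\]
\end{proof}

Since $4\tau\le1/2$, Proposition \ref{prop:bound} has the following consequence:
\begin{equation}\label{eq:ball}
\begin{gathered}
\text{for each }x\in A,\text{ the ball }B_{M+1}(x)\text{ contains a ball of radius }c\text{ on which }u\ge3\tau,\\
\text{and }a(y)\ge c\,e^{-4\Lambda|x-y|}\text{ for all }y\in\RN .
\end{gathered}
\end{equation}
The next lemma expresses that $u$ is unstable, on a universal scale, near every point of $A$.

\begin{lemma}\label{lem:unst}
There is a universal $R\ge b+2$ with the following property. Let $x_0\in A$, and let $H$ be a half-space containing $B_{2R}(x_0)$. Then no continuous function $w>0$ on $A\cap B_R(x_0)$ satisfies
\begin{equation}\label{eq:super}
w(y)\ge\frac{p+1}2\int_{A\cap B_R(x_0)}K(y,z)\frac{\ff(z)}{u(z)}w(z)\,\rd z\quad\text{for all }y\in A\cap B_R(x_0).
\end{equation}
\end{lemma}

\begin{proof}
Choose $R_1\ge M+1$ with $M\int_{|z|\ge R_1}G\le\gamma\tau/4$. Put $A_j:=A\cap B_{jR_1}(x_0)$ and $\mu_j:=\int_{A_j}u\ff$. Then $\mu_1\ge c$ by \eqref{eq:ball}, and $\mu_j\le Cj^N$. Hence there is a universal $j_0$ such that $\mu_j\ge(1-\gamma)\mu_{j+1}$ for some $1\le j\le j_0$. Let $R:=\max\{(j_0+1)R_1,b+2\}$.

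Outside $A$ we have $\ff\le\tau^p\le\gamma\tau/2$. Also, $|y^*-z|\ge2R$ for $y,z\in B_R(x_0)$. So for $y\in A_j$, \eqref{eq:int} gives
\[
\int_{A_{j+1}}K(y,z)\ff(z)\,\rd z\ge u(y)-\frac{\gamma\tau}2-2M\int_{|z|\ge R_1}G\ge(1-\gamma)u(y).
\]
Consequently
\[
I:=\iint_{A_{j+1}\times A_{j+1}}K(y,z)\ff(y)\ff(z)\,\rd y\,\rd z\ge(1-\gamma)^2\mu_{j+1}.
\]
Suppose that $w$ satisfies \eqref{eq:super}. Inserting
\[
1\le\frac12\Bigl(\frac{u(y)w(z)}{w(y)u(z)}+\frac{u(z)w(y)}{w(z)u(y)}\Bigr)
\]
into $I$ and using the symmetry of $K$, we obtain $I\le\frac2{p+1}\mu_{j+1}$. This contradicts \eqref{eq:const}.
\end{proof}

\section{A local moving plane argument}\label{sec:3}

\begin{proposition}\label{prop:key}
There is a universal $C_*\ge1$ with the following property. Let $u$ be a positive solution, $x_0\in A$, $|\nu|=1$ and $r\ge C_*$. Then the next two conditions cannot both hold:
\begin{enumerate}
\item[(S)] $(x-x_0)\cdot\nu\ge-b-2$ for all $x\in A\cap B_r(x_0)$;
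\item[(M)] $\log a(z+te)-\log a(z)\ge C_*r^{-1-\alpha}\,t$ whenever $t>0$, $|e|=1$, $|e-\nu|\le C_*/r$ and $z,\,z+te\in B_r(x_0)$.
\end{enumerate}
In case \emph{(C)}, this remains true if \emph{(M)} is required only when $z\in A$ and $(z+te-x_0)\cdot\nu\le C_*$.
\end{proposition}

\begin{proof}
Assume (S) and (M). Put $\eta:=r^{-1-\alpha}$, so that $C_*\eta\le1$. The constants $c$ and $C$ below do not depend on $C_*$, which is taken large.

We reflect in spheres which bend away from $A$. With $R$ from Lemma \ref{lem:unst}, set
\[
\rho:=\frac{r^2}{160R},\qquad o:=x_0-\rho\nu,\qquad e(y):=\frac{y-o}{|y-o|},\qquad y^\lambda:=y+2(\lambda-|y-o|)\,e(y),
\]
and
\[
E:=\{y\in A\cap B_r(x_0)\mid|y-o|\le\rho+2R\}.
\]
For $y\in E$, condition (S) gives $|y-o|\ge\rho-R$ and
\[
|y-x_0|^2=|y-o|^2-\rho^2-2\rho\,(y-x_0)\cdot\nu\le10R\rho=r^2/16 .
\]
Thus $E$ is compact, and $|e(y)-\nu|\le2|y-x_0|/\rho\le80R/r$ on $E$.

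In Steps 1 and 2 we fix $x\in E$ and $\lambda\in[|x-o|,\rho+2R]$, and we assume that
\begin{equation}\label{eq:ind}
u(y^\lambda)\ge u(y)\quad\text{for all }y\in E\text{ with }|y-o|\le\lambda .
\end{equation}
Let
\[
e:=e(x),\qquad\bar x:=o+\lambda e,\qquad H:=\{y\mid(y-\bar x)\cdot e<0\},\qquad B:=B_{r/2}(\bar x).
\]
Then $|x-\bar x|\le3R$ and $B\subset B_r(x_0)$. On $H$ put $w(y):=u(y^*)-u(y)$ and $g(y):=\ff(y^*)-\ff(y)$. From \eqref{eq:int},
\begin{equation}\label{eq:w}
w(y)=\int_HK(y,z)g(z)\,\rd z .
\end{equation}
We split $g=g_1+g_2$, where
\[
g_1(z):=(a(z^*)-a(z))\chi(u(z))u(z)^p,\qquad g_2(z):=f(z^*,u(z^*))-f(z^*,u(z)).
\]
Since $z^*=z+2d(z)e$, condition (M) yields
\begin{equation}\label{eq:a}
a(z^*)-a(z)\ge2C_*\eta\,d(z)a(z)
\end{equation}
for all $z\in H\cap B$ in case (P), and for all $z\in A\cap H\cap B$ in case (C). To justify the latter, note that the midpoint $\hat z$ of $z$ and $z^*$ satisfies
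\[
(\hat z-x_0)\cdot\nu=(\bar x-x_0)\cdot\nu+(\hat z-\bar x)\cdot(\nu-e)\le42R ,
\]
so that $(z^*-x_0)\cdot\nu\le85R\le C_*$ by (S). In case (C), $g_1$ vanishes outside $A$. Hence $g_1\ge0$ in $H\cap B$ in both cases.

\medskip
\noindent{\bf Step 1:} {\sl With $m$ as in \eqref{eq:Kup}, we have $w_-+g_-\le C\eta m$ in $H$.}
\medskip

Let $y\in A\cap H\cap B$. The map $y\mapsto y^\lambda$ agrees with $y\mapsto y^*$ to first order at $\bar x$, and its second derivatives are bounded by $C/\rho$ in $B$. If $|y-o|\le\lambda$, then $y\in E$, and \eqref{eq:ind} gives
\[
w(y)\ge-M|y^*-y^\lambda|\ge-C|y-\bar x|^2/\rho .
\]
If $|y-o|>\lambda$, then the identity $|y-o|^2=\lambda^2-2\lambda d(y)+|y-\bar x|^2$ gives $d(y)\le|y-\bar x|^2/(2\lambda)$, and the same bound follows from $|w|\le2Md$. Since $\rho=cr^2$ and $\alpha\le1$, we get $w_-\le C\eta m$ in $A\cap H\cap B$. Outside $B$ we have $\eta m\ge c$, while $w$ and $g_1$ are bounded. Therefore
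\[
w_-\le C\eta m\quad\text{in }A\cap H,\qquad(g_1)_-\le C\eta m\quad\text{in }H.
\]
Moreover, $(g_2)_-\le Cw_-$ everywhere, and $(g_2)_-\le p\tau^{p-1}w_-$ outside $A$. Hence
\[
g_-\le C\eta m+p\tau^{p-1}w_-\quad\text{in }H .
\]
The number $\beta:=\sup_Hw_-/m$ is at most $2M$. By \eqref{eq:w}, \eqref{eq:Kup} and \eqref{eq:const}, $\beta\le C\eta+\beta/2$. This proves Step 1.

\medskip
\noindent{\bf Step 2:} {\sl If $y\in H$ and $|y-\bar x|\le3d(y)\le9R$, then}
\begin{equation}\label{eq:gain}
w(y)\ge\frac{p+1}{2p}\int_HK(y,z)g_+(z)\,\rd z+\eta\,d(y).
\end{equation}

By \eqref{eq:ball}, near $x$ there is a ball of radius $c$, at distance at least $c$ from $\partial H$, on which $u\ge3\tau$. Either this ball or its mirror image lies in $H$; call that one $B'$. Then $B'\subset B_C(\bar x)\subset B$, and $a(z),a(z^*)\ge c$ for $z\in B'$.

Let $z\in B'$. If $u(z)\ge2\tau$, then \eqref{eq:a} and Step 1 give $g(z)\ge cC_*\eta-C\eta$. If $u(z)<2\tau$, then $u(z^*)\ge3\tau$, and so
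\[
g(z)\ge g_2(z)\ge f(z^*,3\tau)-f(z^*,2\tau)\ge c .
\]
Thus $g\ge cC_*\eta$ in $B'$ when $C_*$ is large, and \eqref{eq:Klow} gives
\[
\int_HK(y,z)g_+(z)\,\rd z\ge cC_*\eta\,d(y).
\]
On the other hand, Step 1 and \eqref{eq:Kup} give
\[
\int_HK(y,z)g_-(z)\,\rd z\le C\eta\,m(y)\le C\eta\,d(y).
\]
Since $\frac{p+1}{2p}<1$, \eqref{eq:gain} follows from \eqref{eq:w} for large $C_*$.

\medskip
\noindent{\bf Step 3:} {\sl \eqref{eq:ind} holds for every $\lambda\le\rho+2R$.}
\medskip

On the compact set of pairs $(x,\lambda)$ with $x\in E$ and $|x-o|\le\lambda\le\rho+2R$, consider the continuous function
\[
\Theta(x,\lambda):=\int_0^1\nabla u\bigl(x+t(x^\lambda-x)\bigr)\cdot e(x)\,\rd t .
\]
Since $u(x^\lambda)-u(x)=2(\lambda-|x-o|)\Theta(x,\lambda)$, it suffices to show that $\Theta>0$. If this fails, choose a pair with $\Theta(x,\lambda)\le0$ and $\lambda$ minimal. Then \eqref{eq:ind} holds for this $\lambda$, by continuity when $|y-o|<\lambda$, and trivially when $|y-o|=\lambda$. Step 2 gives
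\[
u(\bar x+te)-u(\bar x-te)\ge\eta t\quad\text{for }0<t\le3R .
\]
Taking $t=\lambda-|x-o|$, or letting $t\to0$ if this number is zero, we find $\Theta(x,\lambda)\ge\eta/2$. This is a contradiction.

\medskip
\noindent{\bf Step 4:} {\sl End of the proof.}
\medskip

Take $x=x_0$ and $\lambda=\rho+2R$, so that $\bar x=x_0+2R\nu$ and $B_{2R}(x_0)\subset H$. Step 2 applies to every $y\in B_R(x_0)$, and in particular $w>0$ there. Let $z\in A\cap B_R(x_0)$. Since $a(z^*)\ge a(z)$ and $f(z^*,s)/s^p$ is nondecreasing in $s$,
\[
g(z)\ge\frac{\ff(z)}{u(z)^p}\bigl(u(z^*)^p-u(z)^p\bigr)\ge p\,\frac{\ff(z)}{u(z)}\,w(z).
\]
Now \eqref{eq:gain} implies \eqref{eq:super}, which contradicts Lemma \ref{lem:unst}.
\end{proof}

\section{Proof of Theorem \ref{thm:1}}\label{sec:4}

In this section we are in case (C). Put $w_0:=200(C_*+b)$, let $S_0\gg w_0$ be large, and set
\[
S_n:=2^nS_0,\qquad\e_n:=S_n^{-\alpha/2},\qquad\beta_n:=3\sum_{k>n}\e_k .
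\]
The lines $x_i\in S_n(\Z+(-1)^n/3)$, $i=1,2$, divide $\R^2$ into \emph{squares of level $n$}. These grids are nested, so each square $Q$ of level $n$ is a quarter of a square $Q'$ of level $n+1$, its \emph{parent}. The \emph{midline} of $Q$ is its horizontal axis of symmetry if $n$ is even, and its vertical one if $n$ is odd. One side of $Q$ lies on the midline of $Q'$. We choose Cartesian coordinates $(\ell_Q,t_Q)$ on $\R^2$ in which
\[
Q=[0,S_n]\times[-S_n/2,S_n/2]
\]
and the midline of $Q'$ is $\{\ell_Q=0\}$. The mirror image of $Q$ in this line is the \emph{twin} of $Q$. The \emph{axis} of $Q$ is the segment $\{t_Q=0,\ 0\le\ell_Q\le\frac78S_n\}$.

The axis of $Q$ ends on that of $Q'$, at a point where $\ell_{Q'}/S_{n+1}$ is $1/4$ or $3/4$. All axes of level greater than $k$ lie in the grid lines of level $k$. Hence
\begin{equation}\label{eq:sep}
\begin{gathered}
\text{the only axes of level at least }n\text{ at distance less than }S_n/8\text{ from the axis of }Q\\
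\text{are those of }Q,\text{ of its twin and of its parent.}
\end{gathered}
\end{equation}
Define
\[
v_Q:=|t_Q|+\frac{w_0}{S_n}|\ell_Q|,\qquad
\phi_Q:=-\beta_n-\frac{\e_n}{w_0}v_Q-\Lambda(v_Q-2w_0)_+-\Lambda\dist\bigl(\ell_Q,[0,\tfrac78S_n]\bigr),
\]
and $\phi:=\max_Q\phi_Q$, where $Q$ runs over the squares of all levels. The squares of level $0$ give a lower bound for $\phi$, and the maximum is locally finite by \eqref{eq:sep}. We take $a=\exp(\varrho*\phi)$ and $\delta:=\inf a$.

Let $F_Q:=\{v_Q\le2w_0,\ 0\le\ell_Q\le\frac78S_n\}$. Each $\phi_Q$ is $4\Lambda$-Lipschitz, $\phi_Q\le-\Lambda\dist(\cdot,F_Q)$, and $\phi_Q\ge-\beta_n-2\e_n\ge-1$ on $F_Q$. Thus $\phi$ is admissible. Moreover,
\begin{equation}\label{eq:parent}
\phi_{Q'}\ge-\beta_{n+1}-2\e_{n+1}>-\beta_n\ge\phi_Q\quad\text{on }F_{Q'} .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:1}]
(i) For $n\geq1$, the maximum of the $\phi_Q$ over the levels less than $n$ is $S_n\Z^2$-periodic. The remaining axes lie in the grid lines of level $n-1$. So $a$ agrees with a smooth periodic function outside a neighborhood of these lines, whose width does not depend on $n$. The lines are at distance at least $S_{n-1}/3$ from the origin, and (i) follows.

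(ii) Suppose that $u$ is a positive solution. For each square $Q$ let
\[
Z_Q:=\{\xi\in Z\mid\phi_Q=\phi\text{ at some point of }\overline{B_{1/4}(\xi)}\}.
\]
These sets cover $Z$. By Proposition \ref{prop:bound} (iii), the point in this definition lies in the tube
\[
T_Q:=\{v_Q\le2w_0+b,\ -b\le\ell_Q\le\tfrac78S_n+b\}.
\]
In particular $Z_Q$ is compact. Fix a square $Q$ of least level $n$ with $Z_Q\ne\emptyset$, and let $\xi$ maximize the affine function
\[
\psi:=\ell_Q+\frac{w_0}{S_{n+1}}\ell_{Q'}
\]
over $Z_Q$. Note that $1\le|\nabla\psi|\le2$. Put $\nu:=-\nabla\psi/|\nabla\psi|$ and $r:=S_n/20$, and choose $x_0\in A$ whose projection lies within distance $1/2$ of $\xi$. We verify (S) and (M).

In the disc $B_{2r}(\xi)$ we have $0<\ell_{Q'}<\frac78S_{n+1}$. Hence $\psi\le v_{Q'}$ there, with equality where $\ell_Q\ge0$. By \eqref{eq:parent}, a point of $T_Q$ at which $\phi_Q=\phi$ is not in $F_{Q'}$. It therefore satisfies $\ell_Q>0$ and $\psi>2w_0$. Thus
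\[
\psi(\xi)\ge2w_0-1 .
\]
By \eqref{eq:sep} and the minimality of $n$, the only squares $P$ for which $Z_P$ meets $B_{2r}(\xi)$ are $Q$, its twin and $Q'$. For the last two, $\psi\le2w_0+b+1/2$ on $Z_P\cap B_{2r}(\xi)$. So $\psi\le\psi(\xi)+b+3/2$ on $Z\cap B_{2r}(\xi)$, and (S) holds.

Next, let $z$, $t$ and $e$ be as in (M), with $z\in A$ and $(z+te-x_0)\cdot\nu\le C_*$. In the $1/4$-neighborhood of the segment $[z,z+te]$ we have $\psi\ge2w_0-2C_*-3$, and therefore $\ell_Q>b$. This excludes the tube of the twin, so
\[
\phi=\tilde\phi:=\max\{\phi_Q,\phi_{Q'}\}\quad\text{in }B_{1/4}(z).
\]
Since $\nabla\ell_{Q'}=\pm\nabla t_Q$ and $|e-\nu|\le20C_*/S_n\le w_0/(10S_n)$, we have
\[
\partial_e\ell_Q\le-\frac9{10},\qquad|\partial_et_Q|\le\frac{6w_0}{10S_n}.
\]
Hence $\partial_ev_Q\le-3w_0/(10S_n)$ and $\partial_ev_{Q'}\le-1/2$ almost everywhere in that neighborhood. It follows that $\partial_e\tilde\phi\ge\e_n/(4S_n)$ there. As $\phi\ge\tilde\phi$ everywhere,
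\[
\log a(z+te)-\log a(z)\ge(\varrho*\tilde\phi)(z+te)-(\varrho*\tilde\phi)(z)\ge\tfrac14S_n^{-1-\alpha/2}\,t\ge C_*r^{-1-\alpha}\,t ,
\]
provided $S_0$ is large. This is (M), and it contradicts Proposition \ref{prop:key}.
\end{proof}

\section{Proof of Theorem \ref{thm:2}}\label{sec:5}

In case (P), a solution feels the coefficient also where it is small. We therefore replace the channels by rooms whose width grows with the level. The construction depends on two large numbers. We first choose $D$ and then an integer $n_0$, and we set
\[
W_n:=3^{(n+n_0)^2},\qquad L_n:=\tfrac12(W_{n+3}-W_{n+1}),\qquad\theta_n:=\frac{W_n}{100L_n}\qquad(n\ge0).
\]
Since $\theta_n\ge3^{-6(n+n_0)-9}/50$, we may assume that for all $n$,
\begin{equation}\label{eq:scales}
W_0\ge1000D,\qquad W_{n+1}\ge1000W_n,\qquad\theta_n^2/10\ge(W_n/200)^{-\alpha/4}.
\end{equation}

Let $\Omega:=\varprojlim\R^2/W_n\Z^2$, a compact abelian group, with its Haar probability measure. The space $\RN$ acts on $\Omega$ by translation through its first two coordinates. The action is ergodic because $\R^2$ is dense in $\Omega$. For $\omega\in\Omega$, the numbers $x_i+\omega_i$ are defined modulo every $W_n$.

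For even $n$, an \emph{$n$-block} is a rectangle
\[
x_1+\omega_1\in kW_{n+3}\pm[\tfrac12W_{n+1},\tfrac12W_{n+3}],\qquad x_2+\omega_2\in W_{n+2}\,[j-\tfrac12,j+\tfrac12]\qquad(j,k\in\Z).
\]
Its \emph{room} is the closed central strip of length $L_n$ and width $W_n$. The \emph{exit} of the room is its short side nearest to $x_1+\omega_1=kW_{n+3}$. For odd $n$ we interchange the two coordinates.

All ratios $W_{n+1}/W_n$ are odd integers. Hence for $n\ge1$ the part of an $n$-block outside its room is tiled by $(n-1)$-blocks. Their exits lie, in opposite pairs, on the two long sides of the room, and we call them its \emph{doors}. Every door is at distance at least $W_{n+1}/3$ from both ends of the room.

The probability that a given disc of radius $\rho$ is not inside an $n$-block is at most $C(W_{n+1}+\rho)/W_{n+2}$, which is summable in $n$. By the Borel--Cantelli lemma, for almost every $\omega$ the $n$-blocks containing the origin form, for large $n$, an increasing sequence which exhausts $\R^2$. Subdividing them repeatedly, we obtain a locally finite family of rooms with disjoint interiors. From now on, a room means a member of this family. The exit of each room is a door of a room of the next level.

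In a room of level $n$ we use coordinates $(s,t)\in[0,L_n]\times[0,W_n]$, with the exit at $s=L_n$. Put $\ell:=L_n-s$ and $d:=\min\{t,W_n-t\}$, and define
\begin{equation}\label{eq:h}
h:=\min\Bigl\{s,\ \frac{W_n}{100}+\theta_ns,\ \max\{2d,\ 3d-\ell,\ d+\zeta(s)\}\Bigr\}.
\end{equation}
Here $\zeta:=\min\{3d',W_{n-1}/50\}$ along each door, where $d'$ is the distance to the endpoints of that door, and $\zeta:=0$ elsewhere. For $n=0$ there are no doors.

We have $h=\zeta$ on the long sides, $h=0$ at $s=0$, and $h=\min\{3d,W_n/50\}$ on the exit. So the definitions in adjacent rooms agree. Outside the rooms, let $-h$ be the distance to their union. Then $h$ is $4$-Lipschitz on $\R^2$, $h\ge-W_2$, and $0\le h\le W_n/50$ in a room of level $n$. Finally set
\[
\phi:=\Phi(h),\qquad\Phi(h):=\begin{cases}-1-\Lambda(D-h)&\text{if }h\le D,\\-(D/h)^{\alpha/2}&\text{if }h\ge D,\end{cases}\qquad a(\cdot,\omega):=\exp(\varrho*\phi).
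\]

\begin{lemma}
The function $\phi$ is admissible.
\end{lemma}

\begin{proof}
It suffices to find, for each $x$ with $h(x)<D$, a point $y$ with $h(y)\ge D$ and $|x-y|\le2(D-h(x))$. Let $x$ lie in a room. If $s<D$, then $h=\min\{s,2d\}$, and we increase $s$ to $D$ and $d$ to $\max\{d,D/2\}$. If $s\ge D$, then $h$ equals the last entry of \eqref{eq:h}, and we increase $d$ by $D-h(x)$. If $x$ lies in no room, we first move the distance $-h(x)$ to a point of a room at which $h=0$.
\end{proof}

\begin{lemma}\label{lem:crit}
Let $D$ be large and let $u$ be a positive solution of \eqref{eq:pure}. Then $h\ge D/2$ on $Z$. Moreover, there are no $\xi\in Z$ and unit vector $\nu\in\R^2$ such that, with $h_0:=h(\xi)$ and $B:=B_{h_0/100}(\xi)$,
\begin{equation}\label{eq:crit}
(x-\xi)\cdot\nu\ge0\ \text{ for }x\in Z\cap B,\qquad\partial_\nu h\ge h_0^{-\alpha/4}\ \text{ a.e.\ in }B .
\end{equation}
\end{lemma}

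\begin{proof}
Proposition \ref{prop:bound} (iii) gives $h\ge D-b\ge D/2$ on $Z$. Assume \eqref{eq:crit}. Take $r:=h_0/200$ and a point $x_0\in A$ whose projection lies within distance $1/2$ of $\xi$. Then (S) holds. In $B$ we have $|h-h_0|\le h_0/25$, and so $\Phi'(h)\ge ch_0^{-1-\alpha/2}$. If $|e-\nu|\le C_*/r$, then
\[
\partial_eh\ge h_0^{-\alpha/4}-800C_*/h_0\ge\tfrac12h_0^{-\alpha/4}\quad\text{a.e.\ in }B.
\]
Therefore $\partial_e\log a\ge ch_0^{-1-3\alpha/4}\ge C_*r^{-1-\alpha}$ in $B_r(x_0)$. This gives (M) and contradicts Proposition \ref{prop:key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
The construction is measurable in $\omega$ and commutes with translations. So $a(x,\omega)=\mathsf a(\omega+x)$ for a measurable function $\mathsf a:\Omega\to[\delta,1]$ with some $\delta>0$, and the field is stationary and ergodic. Recurrence follows from the Poincar\'e recurrence theorem. Approximating $\mathsf a$ in $L^2(\Omega)$ by trigonometric polynomials and applying the ergodic theorem, we see that almost every sample is Besicovitch almost periodic.

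Suppose that \eqref{eq:pure} has a positive solution. Then $Z\ne\emptyset$, and $Z$ is contained in the union of the rooms. Choose a room of least level $n$ which meets $Z$, let $Z_0$ be its intersection with $Z$, and write $W:=W_n$. The set $Z_0$ is compact. Also $d>0$ on $Z_0$, because the doors belong to rooms of lower level and $h=0$ on the rest of the long sides.

We look for $\xi=(s_0,t_0)\in Z_0$ and $\nu$ satisfying \eqref{eq:crit}. By \eqref{eq:scales}, and since $D$ is large, the second condition in \eqref{eq:crit} holds if at almost every point of $B$
\begin{equation}\label{eq:alt}
\text{either}\quad\partial_\nu h\ge\tfrac12,\qquad\text{or}\quad\partial_\nu h\ge\theta_k^2/10\ \text{ and }\ h_0\ge W_k/200\ \text{ for some }k .
\end{equation}

\medskip
\noindent{\bf Step 1:} {\sl The part of $B$ outside the room, for any $\xi\in Z_0$.}
\medskip

The radius of $B$ is at most $W/5000$, and $|h-h_0|\le h_0/25$ in $B$. In particular $h>0$ in $B$, so $B$ can leave the room only through the exit or through a door.

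Beyond the exit we have $\ell<0$ and $0<t<W$. Formula \eqref{eq:h} for the next room gives
\begin{equation}\label{eq:exit}
h=-\ell+\min\{3d,W/50\}
\end{equation}
in this part of $B$, since $-2\ell\le h_0/50<h$.

Beyond a door, $B$ lies in a room of level $n-1$, which contains no point of $Z$. In the coordinates of that room, $\ell\le h_0/100$ and $3d\ge h$, so $3d-\ell>2d$. Thus, if the door lies on the side $t=0$, the gradient of $h$ beyond it is, in our coordinates,
\begin{equation}\label{eq:door}
(\pm3,1),\qquad\text{or}\qquad(0,\theta_{n-1})\ \text{ with }h_0\ge W_{n-1}/200 .
\end{equation}
Likewise, if the middle entry of \eqref{eq:h} equals $h$ at a point of $B$ in our room, then $h_0\ge W/104$.

\medskip
\noindent{\bf Step 2:} {\sl $s+d>W/3$ on $Z_0$.}
\medskip

Otherwise let $\xi$ minimize $s+d$ over $Z_0$. By symmetry we may assume that $d=t$ at $\xi$. Then $B$ lies in the room, and $h=\min\{s,\,W/100+\theta_ns,\,2t\}$ in $B$. The vector $\nu=(1,1)/\sqrt2$ satisfies \eqref{eq:alt} and the first condition in \eqref{eq:crit}. This contradicts Lemma \ref{lem:crit}.

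\medskip
\noindent{\bf Step 3:} {\sl End of the proof.}
\medskip

Let $\xi$ maximize $\psi:=\ell\max\{1,W/(8d)\}$ over $Z_0$. We may assume that $d=t$ at $\xi$, and we put $\ell_0:=L_n-s_0$.

Suppose first that $t_0\ge W/8$. Then $\ell\le\psi\le\ell_0$ on $Z_0$, and $\ell<0$ beyond the exit. So $\nu=(1,0)$ satisfies the first condition in \eqref{eq:crit}. In $B$, the function $h$ is given by one of the first two entries of \eqref{eq:h} or by \eqref{eq:exit}. Hence \eqref{eq:alt} holds, which is a contradiction.

Suppose now that $t_0<W/8$. Then $\ell/t\le8\psi/W\le\ell_0/t_0$ on $Z_0$. So $\ell_0t-t_0\ell\ge0$ on $Z_0$, and this also holds beyond the exit. Thus
\[
\nu=(\nu_1,\nu_2):=(t_0,\ell_0)\big/\sqrt{t_0^2+\ell_0^2}
\]
satisfies the first condition in \eqref{eq:crit}. In $B$ we have $t<W/2$, and $s>W/5$ by Step 2, so the first entry of \eqref{eq:h} plays no role. We check \eqref{eq:alt} at a point of $B$ in each of the remaining cases.
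\begin{enumerate}
\item[(a)] $h=W/100+\theta_ns$. Here $W/104\le h_0\le3t_0+\max\zeta$, so $t_0\ge W/400$. Hence $\nu_1\ge t_0/(2L_n)\ge\theta_n/8$ and $\partial_\nu h\ge\theta_n^2/8$.
\item[(b)] $h=2t$. Here $t\le\ell$, and the radius of $B$ is at most $t/48$. Hence $\ell_0\ge\frac{47}{49}t_0$ and $\partial_\nu h=2\nu_2\ge1$.
\item[(c)] $h=3t-\ell$. Here $\partial_\nu h=\nu_1+3\nu_2\ge1$.
\item[(d)] The point lies beyond the exit. Here $\ell_0\le h_0/100\le3t_0/100$, and \eqref{eq:exit} gives $\partial_\nu h\ge\nu_1\ge1/2$.
\item[(e)] $h=t+\zeta(s)$ with $\zeta(s)>0$, or the point lies beyond a door. Here $\ell_0\ge W_{n+1}/4$, so $\nu_1\le1/10$ and $\nu_2\ge9/10$. Now \eqref{eq:alt} follows from $|\zeta'|\le3$ and \eqref{eq:door}.
\end{enumerate}
This contradicts Lemma \ref{lem:crit} once more, and the theorem is proved.
\end{proof}

\appendix
\section{Two technical lemmas}

\begin{lemma}\label{lem:A1}
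Inequality \eqref{eq:Kup} holds with a constant depending only on $G$.
\end{lemma}

\begin{proof}
Let $m_0(t):=t+t^{1+\alpha}$ and $d:=d(y)\le|y-\bar x|$. We have $m(z)\le2m(y)+2m_0(|z-y|)$ and $\int_HK(y,z)\,\rd z\le1$. So it suffices to show that
\[
\int_HK(y,z)m_0(|z-y|)\,\rd z\le Cm_0(d).
\]
The region $|z-y|\le4d$ contributes at most $m_0(4d)$. If $|z-y|>4d$, then with $y_t:=y+t(y^*-y)$,
\[
K(y,z)\le2d\int_0^1|\nabla G(y_t-z)|\,\rd t,\qquad|z-y|\le2|z-y_t| .
\]
This region therefore contributes at most $8d\int|\nabla G(x)|m_0(|x|)\,\rd x$. The last integral is finite by (K1) and an integration by parts in the radial variable.
\end{proof}

The next lemma uses two Liouville theorems for our range of $p$. The equation $-\Delta v=v^p$ has no positive classical solution in $\RN$ \cite{GS}. For $0<\alpha<1$ and $c>0$, the equation $v=c|x|^{2\alpha-N}*v^p$ has no positive bounded continuous solution \cite{CLO1,Li}.

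\begin{lemma}\label{lem:A2}
There is a universal $M_1$ such that every positive solution satisfies $au^{p-1}\le M_1$.
\end{lemma}

\begin{proof}
Otherwise there are coefficients $a_k$, nonlinearities $f_k$, solutions $u_k$ and points $x_k$ such that $q_k:=(a_ku_k^{p-1})^{1/(2\alpha)}$ satisfies $q_k(x_k)\to\infty$. Let $y_k$ maximize $(1-|x-x_k|)q_k(x)$ over $\overline{B_1(x_k)}$, and put
\[
r_k:=\tfrac12(1-|y_k-x_k|),\qquad\lambda_k:=1/q_k(y_k).
\]
Then $q_k\le2q_k(y_k)$ in $B_{r_k}(y_k)$, $r_k/\lambda_k\to\infty$, $\lambda_k\to0$ and $u_k(y_k)\to\infty$. Set
\[
v_k(z):=\frac{u_k(y_k+\lambda_kz)}{u_k(y_k)},\qquad
g_k(z):=\frac{f_k\bigl(y_k+\lambda_kz,\,u_k(y_k+\lambda_kz)\bigr)}{a_k(y_k)u_k(y_k)^p},\qquad
G_k(z):=\lambda_k^{N-2\alpha}G(\lambda_kz).
\]
Then $v_k=G_k*g_k$ and $v_k(0)=1$. Since $|\nabla\log a_k|\le4\Lambda$, we have $v_k+g_k\le C$ in $B_{r_k/\lambda_k}(0)$, and $g_k-v_k^p\to0$ locally uniformly.

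If $\alpha=1$, then $-\Delta v_k+\lambda_k^2v_k=g_k$. A subsequence converges to a positive solution of $-\Delta v=v^p$, which is impossible.

Let $\alpha<1$. For $\rho>0$ write $v_k=G_k*(g_k\mathbf 1_{B_\rho(0)})+h_{k,\rho}$. The first terms are equicontinuous by (K2) and (K3). The second terms satisfy $0<h_{k,\rho}(0)\le1$ and, by (K2),
\[
|\nabla\log h_{k,\rho}|\le C_0(\lambda_k+2/\rho)\quad\text{in }B_{\rho/2}(0).
\]
Hence a subsequence of $(v_k)$ converges locally uniformly to a bounded function $v\ge0$ with $v(0)=1$. Letting first $k\to\infty$ and then $\rho\to\infty$, we obtain
\[
v=c|x|^{2\alpha-N}*v^p+h_\infty
\]
with a constant $h_\infty\ge0$. Since $v\ge h_\infty$ and the convolution is finite, $h_\infty=0$. This contradicts the second Liouville theorem.
\end{proof}

\end{document}
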